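\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathc{S}}
\renewcommand{\calS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\title{Antichains of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank of a family of subsets of an $n$-element set is the dimension of the real span of its characteristic vectors. Let $A_n(k)$ be the largest size of an antichain of rank at most $k$, so that $A_n(n)$ is given by Sperner's Theorem. In 2003, Ahlswede, Aydinian and Khachatrian conjectured that $A_n(k)$ is always attained by a family of $\lfloor n/2\rfloor$-element sets, and proved this for $k\le n/2+1$ and for $k=n-1$.

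We prove the conjecture for all $n$ and $k$: whenever $k>n/2$, we have $A_n(k)=2^{n-k}\binom{2k-n}{\lfloor (2k-n)/2\rfloor}$. For $k>n/2+1$ we also find all the extremal antichains. The proof yields a sharp LYM inequality and a sharp Erd\H{o}s--Ko--Rado Theorem for families of a given rank. It follows the approach of Alon and Lubetzky, in which linear equations are eliminated one at a time at the price of a Littlewood--Offord factor, and performs each elimination by a random gluing of coordinates.
\end{abstract}

\section{Introduction}\label{sec:intro}
Identify each subset $A$ of $[n]=\{1,\ldots,n\}$ with its characteristic vector $\chi_A\in\R^n$, and define the \emph{rank} of a family $\calA\subset 2^{[n]}$ to be the dimension of its linear span. The family is an \emph{antichain} if none of its members contains another. For $1\le k\le n$, let $A_n(k)$ be the largest size of an antichain in $2^{[n]}$ of rank at most $k$. Our goal is to compute $A_n(k)$ and to describe the antichains of that size.

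For $k=n$ the rank plays no role, and Sperner's Theorem \cite{Sperner} states that the largest antichains are the middle layers of $2^{[n]}$. The effect of a bound on the rank was first studied within a single layer. Let $M(n,k,w)$ be the largest size of a family of $w$-element subsets of $[n]$ of rank at most $k$. Following work of Longstaff \cite{Longstaff} and Odlyzko \cite{Odlyzko}, this function was determined by Ahlswede, Aydinian and Khachatrian \cite{AAK1}: it satisfies $M(n,k,w)=M(n,k,n-w)$, and for $w\le n/2$,
\begin{equation}\label{eq:M}
M(n,k,w)=\begin{cases}
\binom{k}{w} & \text{if } 2w\le k,\\[2pt]
2^{2w-k}\binom{2k-2w}{k-w} & \text{if } k<2w<2k-2,\\[2pt]
2^{k-1} & \text{if } w\ge k-1.
\end{cases}
\end{equation}

The same authors proposed a systematic study of extremal set theory under a constraint on the rank \cite{AAK2}. For Sperner's problem they conjectured \cite{AAK2,AAK3} that
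\begin{equation}\label{eq:conj}
A_n(k)=M(n,k,\lfloor n/2\rfloor)\qquad\text{for all } 1\le k\le n,
\end{equation}
and they verified this for $n\ge 2k-2$ and for $k=n-1$. To the best of our knowledge, the range $n/2+1<k<n-1$ has remained open.

Antichains in subspaces later appeared in the work of Alon and Lubetzky \cite{AL} on pairs of families with a constant cross-intersection. They bring a basis of the subspace to echelon form and go over its columns in turn. Each column is an equation, which costs a factor supplied by the Littlewood--Offord Lemma, and Sperner's Theorem is applied to what is left at the end. As we will see, this method gives $A_n(k)$ up to a factor of $2$. The main step of this paper is a variant of it in which nothing is lost.

To state the result, put
\[
r=n-k,\qquad m=2k-n,\qquad
\Phi(n,k)=\begin{cases}2^{r}\binom{m}{\lfloor m/2\rfloor}&\text{if } m\ge 1,\\ 2^{k-1}&\text{if } m\le 2.\end{cases}
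\]
The two expressions agree for $m\in\{1,2\}$, and $\Phi(n,k)=M(n,k,\lfloor n/2\rfloor)$ by \eqref{eq:M}. Given $p$ disjoint pairs and a further set of $j$ elements, let $\calS(p,j,w)$ be the family of all the sets which contain one element of each pair and $w$ of the other $j$ elements.

\begin{theorem}\label{thm:main}
For all $1\le k\le n$ we have $A_n(k)=\Phi(n,k)$. Moreover, if $m\ge3$, then up to a permutation of the coordinates, the antichains of rank at most $k$ and size $\Phi(n,k)$ are precisely the following:
\begin{enumerate}[(i)]
\item\label{type1} $\calS(r,m,w)$, where $w\in\{\lfloor m/2\rfloor,\lceil m/2\rceil\}$;
\item\label{type2} for odd $m$ and $r\ge1$, the families obtained from $\calS(r-1,m+1,\frac{m+1}{2})$ by appending one coordinate, given by one of the functions $0$, $1$, $x_i$, $1-x_i$.
\end{enumerate}
\end{theorem}

These families are antichains of size $\Phi(n,k)$. Each lies in an affine subspace of dimension $k-1$, and so has rank at most $k$. For $m\le 2$ the value $2^{k-1}$ is attained by choosing one element from each of $k-1$ disjoint pairs.

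The conjecture \eqref{eq:conj} is a special case of the next inequality. For $k=n$ it is the LYM inequality, and for every $k$ and $w$ it is tight for some family of $w$-element sets.

\begin{theorem}\label{thm:lym}
Every antichain $\calA\subset2^{[n]}$ of rank at most $k$ satisfies
\[
\sum_{A\in\calA}\frac{1}{M(n,k,|A|)}\le 1 .
\]
\end{theorem}

A family of nonempty sets is \emph{intersecting} if every two of its members meet. Intersecting families of a given rank were studied in \cite{AAK2,AAK4}. Our argument also gives the following counterpart of the Erd\H{o}s--Ko--Rado Theorem \cite{EKR}, which itself covers the case $k=n$.

\begin{theorem}\label{thm:ekr}
Let $1\le k<n$ and $1\le w\le n/2$. The largest size of an intersecting family of $w$-element subsets of $[n]$ of rank at most $k$ is $M(n-1,k,w-1)$.
\end{theorem}

The loss in the direct method comes from fixing the values of the coordinates which occur in an equation. This turns a linear subspace into an affine one, and discards all the containments between sets which differ on these coordinates. We glue the coordinates into random classes instead, until the equation holds identically. The subspace stays linear, an antichain stays an antichain, and the price turns out to be a single binomial coefficient, as in the Littlewood--Offord Lemma.

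Section \ref{sec:prelim} collects the classical inequalities that we use. In Section \ref{sec:two} we prove the bound which is tight up to a factor of $2$. Section \ref{sec:main} derives the three theorems from two lemmas: Lemma \ref{lem:glue}, on gluing, and Lemma \ref{lem:equality}, which is needed only for the extremal families. Their proofs occupy Sections \ref{sec:glue} and \ref{sec:equality}, and we close with a few remarks and questions in Section \ref{sec:remarks}.

\section{Preliminary Sperner-type inequalities}\label{sec:prelim}
\subsection{Antichains and linear equations}
Write $b(j)=\binom{j}{\lfloor j/2\rfloor}$. A \emph{middle layer} of $2^{[j]}$ consists of all the sets of size $\lfloor j/2\rfloor$, or of all the sets of size $\lceil j/2\rceil$. We need Sperner's Theorem, with its case of equality, and the LYM inequality.

\begin{theorem}[\cite{Sperner,Lubell}]\label{thm:sperner}
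Every antichain $\calA\subset2^{[j]}$ satisfies $\sum_{A\in\calA}\binom{j}{|A|}^{-1}\le1$. Also $|\calA|\le b(j)$, with equality only for a middle layer.
\end{theorem}

The next refinement, due to Greene, Katona and Kleitman, is used only for Theorem \ref{thm:ekr}.

\begin{theorem}[\cite{GKK}]\label{thm:gkk}
Every intersecting antichain $\calA\subset2^{[j]}$ satisfies
\[
\sum_{A\in\calA,\ |A|\le j/2}\binom{j}{|A|-1}^{-1}+\sum_{A\in\calA,\ |A|>j/2}\binom{j}{|A|}^{-1}\le1 .
\]
\end{theorem}

Since $\binom ja\le\binom{j}{a-1}$ for $a>j/2$, such a family satisfies
\begin{equation}\label{eq:gkk}
\sum_{A\in\calA}\binom{j}{|A|-1}^{-1}\le 1 .
\end{equation}

Consider an equation $\sum_{i=1}^j e_ix_i=c$ with nonzero real coefficients. Once we replace $x_i$ by $1-x_i$ for each negative $e_i$, all the coefficients are positive, and the $0/1$ solutions form an antichain. This observation of Erd\H{o}s gives the following form of the Littlewood--Offord Lemma.

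\begin{lemma}[\cite{Erdos}]\label{lem:lo}
Such an equation has at most $b(j)$ solutions in $\{0,1\}^j$. If it has exactly $b(j)$, then they form a middle layer after the coordinates with negative coefficients are complemented.
\end{lemma}

A \emph{minimal support} of a linear space $E\subset\R^n$ is a set which is minimal under inclusion among the supports of the nonzero vectors of $E$. The vectors of $E$ supported inside a given minimal support form a line, since otherwise one could cancel an entry. The vectors of minimal support span $E$, as the rows of a reduced echelon form of $E$ are among them. If $V$ is the row space of $(I_k\mid *)$, then each of the last $n-k$ columns expresses one coordinate in terms of the pivots, and this equation is a vector of minimal support in $V^\perp$.

\subsection{Products of middle binomial coefficients}
Put $\sigma_c=4^{-c}\binom{2c}{c}$. Then $b(j)=2^j\sigma_{\lceil j/2\rceil}$ and $\Phi(n,k)=2^k\sigma_{\max\{\lceil m/2\rceil,1\}}$. The ratios $\sigma_c/\sigma_{c-1}=1-\frac1{2c}$ are smaller than $1$ and strictly increasing. In particular,
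\begin{equation}\label{eq:mono}
\Phi(n,k)<\Phi(n,k+1)\le2\,\Phi(n,k)\qquad(1\le k<n).
\end{equation}

\begin{lemma}\label{lem:product}
If $n_0,\ldots,n_r$ are positive integers whose sum is $n$, and $k=n-r$, then $\prod_{i=0}^r b(n_i)\le\Phi(n,k)$. When $m\ge3$, equality requires that these integers be, in some order, either $m,2,\ldots,2$, or $m+1,1,2,\ldots,2$ with $m$ odd.
\end{lemma}
\begin{proof}
Let $c_i=\lceil n_i/2\rceil$ and $c=\sum_ic_i-r$, so that $c\ge\max\{\lceil m/2\rceil,1\}$. For $2\le s\le t$ we have $\sigma_s\sigma_t<\sigma_{s-1}\sigma_{t+1}$. Applying this repeatedly, and using $\sigma_1=\frac12$, we get
\[
\prod_{i=0}^r b(n_i)=2^n\prod_{i=0}^r\sigma_{c_i}\le2^{n-r}\sigma_c\le\Phi(n,k).
\]
The first inequality is strict if two of the $n_i$ exceed $2$. For $m\ge3$ the second is strict unless $\sum_i c_i=\lceil n/2\rceil$, that is, unless at most one $n_i$ is odd. Only the two stated possibilities remain.
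\end{proof}

If we split $[n]$ into parts of sizes $n_0,\ldots,n_r\ge1$ and prescribe the number $w_i$ of elements chosen from each part, the resulting family lies in an affine subspace of dimension $n-r-1=k-1$. Its rank is at most $k$, and therefore
\begin{equation}\label{eq:layers}
\prod_{i=0}^r\binom{n_i}{w_i}\le M(n,k,w_0+\cdots+w_r).
\end{equation}

\section{An upper bound tight up to a factor of 2}\label{sec:two}
We first treat affine subspaces. The proof is the count of \cite{AL}, one equation at a time; a related decomposition into blocks is used for uniform families in \cite{AAK1}. We will return to it when we study equality.

\begin{proposition}\label{prop:affine}
Let $1\le k\le n$. An antichain $\calA\subset 2^{[n]}$ which lies in an affine subspace $H$ of dimension $k-1$ satisfies $|\calA|\le\Phi(n,k)$.
\end{proposition}
\begin{proof}
Let $E$ be the space of all $e\in\R^n$ for which $\langle e,x\rangle$ is constant on $H$. Its dimension is $r+1$. Choose a minimal support $C_0$ of $E$, and delete the coordinates of $C_0$ from all the vectors of $E$. This lowers the dimension by exactly one. Choose a minimal support $C_1$ of the resulting space, and continue in this way. We obtain disjoint nonempty blocks $C_0,\ldots,C_r$, and a remainder $D$ on which all the vectors of $E$ vanish. For each $i$, some vector of $E$ is supported in $C_0\cup\cdots\cup C_i$ and has no zero entry in $C_i$.

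Now reveal a member of $\calA$ block by block. By Lemma \ref{lem:lo}, its trace on the earlier blocks leaves at most $b(|C_i|)$ possibilities for its trace on $C_i$. When all the blocks have been revealed, the possible traces on $D$ form an antichain. Hence
\begin{equation}\label{eq:cascade}
|\calA|\le b(|D|)\prod_{i=0}^rb(|C_i|).
\end{equation}
If $D=\emptyset$, the right hand side is at most $\Phi(n,k)$ by Lemma \ref{lem:product}. Otherwise there are $r+2$ nonempty parts, and it is at most $\Phi(n,k-1)<\Phi(n,k)$.
\end{proof}

For $k<n$, regarding a linear subspace as an affine one gives $A_n(k)\le\Phi(n,k+1)\le2\,\Phi(n,k)$. The proposition also gives the exact bound when the affine hull of $\calA$ misses the origin, as it does for a family of $w$-element sets with $w\geq 1$. A general antichain satisfies no such additional equation, and this is the difficulty in \eqref{eq:conj}.

\section{Proof of the theorems from two lemmas}\label{sec:main}
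All the random objects below take finitely many values, and by an \emph{outcome} we mean one of positive probability.

Let $\Pi$ be a partition of $\{0,1,\ldots,n\}$. We think of $0$ as an extra element which belongs to no set, so gluing a coordinate to $0$ sets it to zero. Let $j=n+1-|\Pi|$ be the number of mergers needed to produce $\Pi$ from the partition into singletons. If $A\subset[n]$ is a union of classes of $\Pi$, let $u_A$ be $|A|$ minus the number of these classes. Define
\[
Y_A=\begin{cases}\binom{j}{u_A}&\text{if $A$ is a union of classes of $\Pi$},\\ 0&\text{otherwise.}\end{cases}
\]
For $e\in\R^n$ we set $e_0=-\sum_{i=1}^ne_i$, and write $e(C)=\sum_{i\in C}e_i$ and $e_i^+=\max\{e_i,0\}$. The first lemma is the heart of the paper.

\begin{lemma}\label{lem:glue}
For every nonzero $e\in\R^n$ there is a random partition $\Pi$ of $\{0,\ldots,n\}$ with the following properties.
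\begin{enumerate}[(a)]
\item\label{ga} In every outcome, $j\ge1$, each class $C$ satisfies $e(C)=0$, and each $i$ with $e_i=0$ forms a class by itself.
\item\label{gb} Every $A\subset[n]$ with $e(A)=0$ satisfies $\E Y_A\ge1$.
\item\label{gc} Suppose that $e(A)=0$ and $\E Y_A=1$. Let $\mu$ be the least nonzero number among $|e_0|,\ldots,|e_n|$. In every outcome with $Y_A>0$ and $0<u_A<j$ we have
\[
j=\frac1\mu\sum_{i=0}^ne_i^+,\qquad u_A=\frac1\mu\sum_{i\in A}e_i^+ .
\]
\end{enumerate}
\end{lemma}

Call a family \emph{reduced} if no coordinate vanishes on all of its members, and no two coordinates agree on all of its members. The second lemma describes equality in Proposition \ref{prop:affine}.

\begin{lemma}\label{lem:equality}
Let $m\ge3$. A reduced antichain of size $\Phi(n,k)$ which lies in an affine subspace of dimension $k-1$ is one of the families listed in Theorem \ref{thm:main}.
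\end{lemma}

\subsection{Eliminating all the equations}
Applying Lemma \ref{lem:glue} once for each equation reduces a linear subspace to an unconstrained cube.

\begin{proposition}\label{prop:iterate}
Let $V\subset\R^n$ be a linear subspace of codimension $r$. There exist a random sequence $B_1,\ldots,B_h$ of disjoint nonempty subsets of $[n]$, whose length $h\ge0$ is also random, and random variables $Z_A\ge0$, one for each set $A$ with $\chi_A\in V$, such that:
\begin{enumerate}[(a)]
\item $\E Z_A\ge1$.
\item Whenever $Z_A>0$, the set $A$ is the union of some number $a_A$ of the sets $B_i$, and $Z_A=\prod_{i=1}^r\binom{n_i}{w_i}$ for integers $n_i\ge1$ and $w_i$ which satisfy
\[
h+n_1+\cdots+n_r=n,\qquad a_A+w_1+\cdots+w_r=|A| .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $r$, allowing $n=0$. For $r=0$, take the $n$ singletons and $Z_A=1$.

For $r\ge1$, choose a vector $e$ of minimal support in $V^\perp$, and let $\Pi$ be the partition given by Lemma \ref{lem:glue}. Let $C_1,\ldots,C_{n'}$ be its classes which do not contain $0$, so $n'=n-j$. Define
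\[
V'=\Big\{y\in\R^{n'}:\ \sum_iy_i\chi_{C_i}\in V\Big\}.
\]
We claim that $V'$ has codimension exactly $r-1$. Its orthogonal complement is the image of $V^\perp$ under the map $f\mapsto(f(C_1),\ldots,f(C_{n'}))$. By Lemma \ref{lem:glue}(\ref{ga}), the vector $e$ lies in the kernel of this map. Conversely, each $i\in[n]$ with $e_i=0$ is a class by itself, so every $f\in V^\perp$ in the kernel has $\supp f\subset\supp e$, and is thus a multiple of $e$. The kernel is a line, as claimed.

Given $\Pi$, apply the induction hypothesis to $V'$, obtaining sets $B_1',\ldots,B_h'\subset[n']$ and variables $Z'_{A'}$. Put $B_s=\bigcup_{i\in B_s'}C_i$. Let $\chi_A\in V$. If $Y_A=0$, set $Z_A=0$. Otherwise, the set $A'=\{i:C_i\subset A\}$ has $\chi_{A'}\in V'$ and $|A'|=|A|-u_A$, and we set $Z_A=Y_AZ'_{A'}$. Property (b) holds with
\begin{equation}\label{eq:first}
n_1=j,\qquad w_1=u_A,
\end{equation}
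the other factors being those of $Z'_{A'}$. Since $e(A)=0$, conditioning on $\Pi$ gives
\begin{equation}\label{eq:ZY}
\E Z_A\ge\E Y_A\ge1 . \qedhere
\end{equation}
\end{proof}

\subsection{The upper bounds}
Let $\calA$ be an antichain of rank at most $k$. We may assume that $\emptyset\notin\calA$, as otherwise $\calA=\{\emptyset\}$ and the bounds are trivial. Apply Proposition \ref{prop:iterate} to a $k$-dimensional subspace which contains $\calA$.

Fix an outcome, and let $\calA^*=\{A\in\calA:Z_A>0\}$. The map $A\mapsto\{i:B_i\subset A\}$ takes $\calA^*$ injectively to an antichain in $2^{[h]}$, and so
\begin{equation}\label{eq:lymstar}
\sum_{A\in\calA^*}\binom{h}{a_A}^{-1}\le1 .
\end{equation}
For $A\in\calA^*$ we have $h\ge a_A\ge1$. Thus $h,n_1,\ldots,n_r$ are $r+1$ positive integers whose sum is $n$, and Lemma \ref{lem:product} gives
\begin{equation}\label{eq:ZPhi}
Z_A\binom{h}{a_A}=\binom{h}{a_A}\prod_{i=1}^r\binom{n_i}{w_i}\le b(h)\prod_{i=1}^rb(n_i)\le\Phi(n,k).
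\end{equation}
Taking expectations, we obtain
\begin{equation}\label{eq:chain}
|\calA|\le\sum_{A\in\calA}\E Z_A\le\Phi(n,k)\;\E\sum_{A\in\calA^*}\binom{h}{a_A}^{-1}\le\Phi(n,k).
\end{equation}
Together with the constructions of Section \ref{sec:intro}, this shows that $A_n(k)=\Phi(n,k)$.

\begin{proof}[Proof of Theorem \ref{thm:lym}]
By \eqref{eq:layers}, the left hand side of \eqref{eq:ZPhi} is at most $M(n,k,|A|)$. Therefore
\[
\sum_{A\in\calA}\frac1{M(n,k,|A|)}\le\E\sum_{A\in\calA^*}\frac{Z_A}{M(n,k,|A|)}\le\E\sum_{A\in\calA^*}\binom{h}{a_A}^{-1}\le1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ekr}]
Let $\calA$ be an intersecting family of $w$-element sets of rank at most $k$. The image of $\calA^*$ in $2^{[h]}$ is now an intersecting antichain, so by \eqref{eq:gkk} we may replace $\binom h{a_A}$ by $\binom{h}{a_A-1}$ in \eqref{eq:lymstar}. By \eqref{eq:layers} we have $Z_A\binom{h}{a_A-1}\le M(n,k,w-1)$. The computation \eqref{eq:chain} then gives $|\calA|\le M(n,k,w-1)$. Since $k\le n-1$ and $w-1\le(n-1)/2$, formula \eqref{eq:M} shows that this equals $M(n-1,k,w-1)$.

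For the lower bound, a single set suffices when $w=1$. When $w\ge2$, take a largest family of $(w-1)$-element subsets of $[n-1]$ of rank at most $k$, and add the element $n$ to all its members. The new coordinate equals $(x_1+\cdots+x_{n-1})/(w-1)$, so the rank is unchanged.
\end{proof}

\subsection{The extremal antichains}
Let $m\ge3$, and let $\calA$ be an antichain of rank at most $k$ and size $\Phi(n,k)$. By \eqref{eq:mono} and \eqref{eq:chain}, its span $V$ has dimension exactly $k$.

\begin{claim}\label{clm:hyperplane}
If $\calA$ is reduced, then it lies in an affine subspace of dimension $k-1$.
\end{claim}
\begin{proof}
It suffices to find a linear form which takes the same nonzero value on all the members of $\calA$. For $r=0$, the family is a middle layer by Theorem \ref{thm:sperner}, and $\sum_ix_i$ is such a form.

Let $r\ge1$, and let $e\in V^\perp$ be the vector chosen in the first step of the proof of Proposition \ref{prop:iterate}. Its support has at least three elements. Indeed, a support of size $1$ would give a vanishing coordinate. An equation $e_sx_s+e_tx_t=0$ would make $x_s$ and $x_t$ vanish on the same members of $\calA$, so these two coordinates would agree. By Lemma \ref{lem:glue}(\ref{ga}), no element of $\supp e$ is a class by itself, and hence $j\ge2$ in every outcome.

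Equality holds throughout \eqref{eq:chain}. By \eqref{eq:ZY}, every $A\in\calA$ has $\E Y_A=1$, and \eqref{eq:ZPhi} is an equality whenever $Z_A>0$. Fix $A\in\calA$ and an outcome with $Z_A>0$. Recalling \eqref{eq:first}, we get $\binom{j}{u_A}=b(j)\ge 2$, and so $0<u_A<j$. Lemma \ref{lem:glue}(\ref{gc}) now shows that $j$ depends only on $e$, and that $u_A=\lambda(\chi_A)$ for the linear form $\lambda(x)=\mu^{-1}\sum_{i=1}^ne_i^+x_i$.

If $j$ is even, then $\lambda=j/2$ on all of $\calA$. If $j$ is odd, then $j\ge3$, and Lemma \ref{lem:product} forces $j=m$ and $h=n_2=\cdots=n_r=2$. Equality in \eqref{eq:ZPhi} then gives $a_A=w_2=\cdots=w_r=1$. In this case $\sum_ix_i-\lambda(x)=r$ on all of $\calA$.
\end{proof}

Claim \ref{clm:hyperplane} and Lemma \ref{lem:equality} settle the case of a reduced family. If $\calA$ is not reduced, delete a vanishing or repeated coordinate. The result is an antichain $\calA'$ of the same size and rank on $n-1$ elements, for which the parameter $m$ is replaced by $m+1$. Hence
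\[
2^k\sigma_{\lceil m/2\rceil}=|\calA'|\le\Phi(n-1,k)=2^k\sigma_{\lceil (m+1)/2\rceil}.
\]
It follows that $m$ is odd and that $\calA'$ is extremal. As $m+1$ is even, the same argument shows that $\calA'$ is reduced. Thus $\calA'=\calS(r-1,m+1,\frac{m+1}2)$, and $\calA$ is of type (\ref{type2}). This proves Theorem \ref{thm:main}. \qed

\section{Proof of Lemma \ref{lem:glue}}\label{sec:glue}
We define a random process on any set $S\subset\{0,\ldots,n\}$ with $e(S)=0$. It begins with the partition of $S$ into singletons. Call a class $C$ positive or negative according to the sign of $e(C)$, and let the \emph{mass} of the current partition be
\[
W=\sum_{C\text{ positive}}e(C)=\sum_{C\text{ negative}}|e(C)| .
\]
If $W=0$, the process stops. Otherwise, it picks a positive class $C$ with probability $e(C)/W$, independently picks a negative class $C'$ with probability $|e(C')|/W$, and merges them. This step lowers the mass by $\min\{e(C),|e(C')|\}$. The number of classes drops at each step, so the process terminates. A \emph{run} on $S$ is a complete sequence $R$ of possible steps, and $p(R)$ denotes its probability.

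Let $\Pi$ be the final partition of the process on $\{0,\ldots,n\}$, so that $j$ is the number of steps. The initial mass is positive, the final mass is zero, and a class with $e(C)=0$ is never picked. This gives part (\ref{ga}).

\subsection{The expectation of $Y_A$}
Let $A\subset[n]$ satisfy $e(A)=0$, and put $\bar A=\{0,\ldots,n\}\setminus A$. Then $e(\bar A)=0$ as well. The set $A$ is a union of classes of $\Pi$ exactly when no step merges a subset of $A$ with a subset of $\bar A$. The runs with this property are in one-to-one correspondence with the triples $(R,\bar R,\omega)$, where $R$ is a run on $A$, $\bar R$ is a run on $\bar A$, and $\omega$ is an interleaving of their steps.

Fix $R$ and $\bar R$, of lengths $u$ and $v$, and let
\[
\alpha_0>\alpha_1>\cdots>\alpha_u=0,\qquad\beta_0>\beta_1>\cdots>\beta_v=0
\]
be their successive masses. An interleaving $\omega$ is a monotone lattice path from $(0,0)$ to $(u,v)$. For each such path, $j=u+v$ and $u_A=u$, so $Y_A=\binom{u+v}{u}$. Notice that this is also the number of paths.

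Consider the random path which moves from a point $(s,t)\ne(u,v)$ to $(s+1,t)$ with probability $\alpha_s/(\alpha_s+\beta_t)$, and to $(s,t+1)$ with probability $\beta_t/(\alpha_s+\beta_t)$. Since $\alpha_u=\beta_v=0$, it always ends at $(u,v)$. Let $q(\omega)$ be the probability that it equals $\omega$.

\begin{claim}\label{clm:square}
The run $(R,\bar R,\omega)$ has probability $p(R)\,p(\bar R)\,q(\omega)^2$.
\end{claim}
\begin{proof}
After $s$ steps of $R$ and $t$ steps of $\bar R$, the total mass is $\alpha_s+\beta_t$. Suppose the next step merges $C,C'\subset A$. Its probability in the process on $\{0,\ldots,n\}$ is
\[
\frac{e(C)\,|e(C')|}{(\alpha_s+\beta_t)^2}=\frac{e(C)\,|e(C')|}{\alpha_s^2}\cdot\Big(\frac{\alpha_s}{\alpha_s+\beta_t}\Big)^2 .
\]
The first factor on the right is the probability of this step in the process on $A$. The second is the square of the probability of the corresponding move of the random path. The same holds for a step inside $\bar A$, and we multiply over all the steps.
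\end{proof}

As $\sum_\omega q(\omega)=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\binom{u+v}{u}\sum_\omega q(\omega)^2\ge1 .
\end{equation}
Summing over the two runs, on which $u$, $v$ and $q$ depend, we conclude that
\[
\E Y_A=\sum_{R,\bar R}p(R)\,p(\bar R)\binom{u+v}{u}\sum_\omega q(\omega)^2\ge\sum_{R,\bar R}p(R)\,p(\bar R)=1 .
\]
This proves part (\ref{gb}).

\subsection{The case of equality}
Suppose that $\E Y_A=1$, and that $0<u_A<j$ in some outcome with $Y_A>0$. Then the initial masses $\alpha_0$ and $\beta_0$ are both positive. They do not depend on the runs, so $u,v\ge1$ for all $R$ and $\bar R$.

For every pair $R,\bar R$ we have equality in \eqref{eq:cs}, which means that $q$ is uniform. A uniform random path moves from $(s,t)$ to $(s+1,t)$ with probability $\frac{u-s}{(u-s)+(v-t)}$. Comparing this with the definition of $q$, we find that
\[
\frac{\alpha_s}{u-s}=\frac{\beta_t}{v-t}\qquad\text{for all }s<u,\ t<v .
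\]
Thus all the steps of $R$ and of $\bar R$ lower the mass by one and the same amount. This amount is determined by $R$ alone and also by $\bar R$ alone, so it is the same for all pairs of runs.

Take an index $i$ with $|e_i|=\mu$. Some run on the side containing $i$ uses the class $\{i\}$ in its first step, and this step lowers the mass by exactly $\mu$. The common amount is therefore $\mu$. It follows that $u=\alpha_0/\mu$ and $u+v=(\alpha_0+\beta_0)/\mu$, which is part (\ref{gc}). \qed

\section{Proof of Lemma \ref{lem:equality}}\label{sec:equality}
We keep the notation $H,E,C_i,D$ from the proof of Proposition \ref{prop:affine}. Since $|\calA|=\Phi(n,k)$, we have $D=\emptyset$. Thus every coordinate belongs to the support of a vector of $E$, and hence to a minimal support of $E$.

Some minimal support has at least three elements. Otherwise, each coordinate is either constant on $H$ or belongs to a class of at least two coordinates which determine one another on $H$. This would give $k-1=\dim H\le n/2$, contrary to $m\ge3$.

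Choose such a minimal support as the first block $C_0$, and let $e\in E$ have support $C_0$. Equality holds in \eqref{eq:cascade} and in Lemma \ref{lem:product}. Therefore, either $|C_0|=m$ and all the other blocks are pairs, or $m$ is odd, $|C_0|=m+1$, one block is a singleton and the others are pairs. Moreover, for each $i$, every trace of $\calA$ on the blocks preceding $C_i$ extends to $C_i$ in exactly $b(|C_i|)$ ways.

By Lemma \ref{lem:lo}, the traces on $C_0$ form a family $\mathcal L$ which becomes a middle layer when the coordinates with $e_i<0$ are complemented. Next consider a block $\{s,t\}$. Its equation has the form $\gamma x_s+\gamma'x_t=c$, where $\gamma,\gamma'\ne0$ are fixed and $c$ depends on the earlier blocks. It can have two solutions only if $\gamma=\gamma'$, in which case they are $01$ and $10$, or if $\gamma=-\gamma'$, in which case they are $00$ and $11$. The latter is impossible, as $\calA$ is reduced.

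We conclude that, after the singleton block is deleted if there is one, $\calA$ becomes the product $\mathcal P$ of $\mathcal L$ with one copy of $\{01,10\}$ for each pair. If there is a singleton block, its coordinate $y$ is an affine function on $\mathcal P$ with values in $\{0,1\}$.

\begin{claim}\label{clm:literal}
The function $y$ is constant, or equals $x_l$ or $1-x_l$ for some coordinate $l$.
\end{claim}
\begin{proof}
The statement is not affected by complementing coordinates, so we may assume that $\mathcal L$ is the middle layer on $C_0$. Recall that $|C_0|=m+1$ is even and at least $4$. Write $y=c+\sum_ic_ix_i$. Call a pair $\{s,t\}$ \emph{active} if $c_s\ne c_t$, and it is either a block or a subset of $C_0$.

There are no two disjoint active pairs. Indeed, given two such pairs, we can fix all the other coordinates so that the four ways of choosing one element from each pair all give members of $\mathcal P$. A sum of two $2$-element sets of reals has at least three elements, so $y$ would take three values.

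If some block $\{s,t\}$ is active, then no other pair is active, and $y$ depends only on $x_s$. Otherwise, the active pairs form a complete multipartite graph on $C_0$ with no two disjoint edges. As $|C_0|\ge4$, this graph is empty or a star. So all the coefficients on $C_0$ are equal, with at most one exception. Since $\sum_{i\in C_0}x_i$ is constant on $\mathcal P$, again $y$ depends on at most one coordinate.
\end{proof}

If all the entries of $e$ on $C_0$ have the same sign, then $\mathcal L$ is itself a middle layer, and $\calA$ is of type (\ref{type1}) or (\ref{type2}).

Suppose instead that $e_se_t<0$ for some $s,t\in C_0$. Then $\mathcal P$ has two members which agree outside $\{s,t\}$, one with $x_s=x_t=0$ and one with $x_s=x_t=1$. As $\calA$ is an antichain, the coordinate $y$ must exist, and must be $1$ on the first member and $0$ on the second. By Claim \ref{clm:literal}, $y=1-x_l$ with $l\in\{s,t\}$. This holds for every pair $s,t$ of opposite signs, so $e_l$ is the only entry of its sign on $C_0$. Interchanging the coordinates $x_l$ and $y$ turns $\mathcal L$ into the middle layer, and shows that $\calA$ is of type (\ref{type2}). \qed

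\section{Concluding remarks and open problems}\label{sec:remarks}
\begin{itemize}
\item Theorem \ref{thm:main} can be read as a Littlewood--Offord theorem for minimal solutions. If $v_1,\ldots,v_n$ span $\R^r$ and $n>2r\ge2$, then the number of minimal nonempty sets $A$ with $\sum_{i\in A}v_i=0$ is at most $2^r\binom{n-2r}{\lfloor n/2\rfloor-r}$. Equality holds when the space of linear relations among the $v_i$ is the span of $\calS(r,m,\lceil m/2\rceil)$.

\item The gluing process relies on the order of the reals, and the results do not carry over to finite fields. For example, the nonzero words of the binary simplex code form an antichain of size $2^k-1$ whose rank over $\mathbb F_2$ is $k$.

\item By Theorem \ref{thm:lym}, a family of rank at most $k$ with no chain of $t+1$ sets satisfies $\sum_A1/M(n,k,|A|)\le t$. Unlike the case $k=n$, this does not determine its largest possible size, since the optimal layers of different weights need not lie in a common subspace. It would be interesting to find the exact answer for $t\ge2$.

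\item Proposition \ref{prop:iterate} makes no reference to antichains. It can be combined with any LYM-type inequality for a class of families which is closed under taking subfamilies and under deleting vanishing or repeated coordinates. Families whose members share at least two elements pairwise do not form such a class, and our argument does not give the analogue of Theorem \ref{thm:ekr} for them.
\end{itemize}

\end{document}
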